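\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\e{{\mathrm{e}}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\div{\mathord{{\rm div}}}
\def\Var{\mathord{{\rm Var}}}
\def\mE{{\mathbb E}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\sA{{\mathscr A}}
\def\sL{{\mathscr L}}
\def\sS{{\mathscr S}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\jb}[1]{\langle #1\rangle}

\allowdisplaybreaks

\begin{document}

\title[Non-reversible Langevin SDEs with heavy tails]{The drift needed for exponential ergodicity of Langevin SDEs with heavy-tailed targets}
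\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Langevin diffusion of a heavy-tailed probability measure $\mu$ on $\mR^d$ does not converge exponentially fast. We determine how large a $\mu$-preserving drift must be to repair this, keeping the noise additive. For $d\geq3$, and for a weight $g$ on whose scale the density varies regularly, we prove that some drift of size $O(g)$ gives exponential decay in $L^2(\mu)$ if and only if $\mu$ satisfies the Poincar\'e inequality with weight $g^2$. No convexity or symmetry is assumed. Drifts of size $o(g)$ never give exponential convergence, and globally Lipschitz drifts never give exponential decay in $L^2(\mu)$. Nevertheless, for polynomial tails and $d\geq2$, we find an explicit globally Lipschitz drift that gives exponential convergence in total variation. Its Euler scheme reaches accuracy $\eps$ in $O(\eps^{-1}\log\eps^{-1})$ steps, for every tail index.
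\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $\mu(\dif x)=\e^{-U(x)}\dif x$ be a probability measure on $\mR^d$. A standard way of sampling from $\mu$ is to run the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dif X_t=\big(-\nabla U+B\big)(X_t)\,\dif t+\sqrt2\,\dif W_t,\qquad \div(\e^{-U}B)=0,
\end{equation}
where $W$ is a Brownian motion. The constraint on $B$ keeps $\mu$ invariant, and $B=0$ gives the reversible Langevin diffusion. We write $P_t$ for the semigroup of \eqref{sde} and
\[
\sL=\Delta-\nabla U\cdot\nabla+B\cdot\nabla
\]
for its generator.

If $\mu$ is heavy-tailed, in the sense that $\nabla U\to0$ at infinity, then the reversible diffusion is not exponentially ergodic \cite{RT96}. For Student distributions it converges only at a polynomial rate; see \cite{FR05,HMBE24}. This leads to the following question.

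\smallskip
\emph{Given a heavy-tailed target and a bound on the size of $B$, can $B$ be chosen so that \eqref{sde} converges exponentially fast? Can it be chosen globally Lipschitz?}
\smallskip

The size constraint matters because explicit schemes for drifts of superlinear growth may be transient \cite{RT96}. We know of no answer in the literature, even for Student distributions. Three lines of work come closest.

\smallskip\noindent
\textbf{(1) Non-reversible acceleration.}
Hwang, Hwang-Ma and Sheu \cite{HHS05} showed that adding $B$ does not decrease the spectral gap. Optimal linear drifts for Gaussian targets are found in \cite{LNP13}. On compact manifolds, the limit of large amplitude is described in \cite{CKRZ08,FHPS10}. These results improve a rate that is already positive. For non-reversible lifts, which enlarge the state space, bounds on the possible gain are given in \cite{EL}, and in the subgeometric case in \cite{GRW26}.

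\smallskip\noindent
\textbf{(2) Changing the noise or the geometry.}
Given a weight $g\geq1$, the reversible diffusion with multiplicative noise and generator
\begin{equation}\label{Sg}
\sS f:=\e^{U}\div\big(\e^{-U}g^2\nabla f\big)
\end{equation}
has a spectral gap exactly when the weighted Poincar\'e inequality
\begin{equation}\label{WP}
\Var_\mu(f)\leq C_P\int_{\mR^d}g^2|\nabla f|^2\,\dif\mu,\qquad f\in C^\infty_c(\mR^d),
\end{equation}
holds. Such inequalities are known for many heavy-tailed measures \cite{BL09,CGGR10} and are used for sampling in \cite{HFBE24}. Other remedies use stable noise \cite{HMW21}, a change of variables \cite{JG12}, or a piecewise deterministic process with unbounded speed \cite{VR23}. None of these dynamics has the form \eqref{sde}.

\smallskip\noindent
\textbf{(3) Stabilization by noise.}
Herzog and Mattingly \cite{HM15} studied explosive polynomial flows in the plane. With additive noise these become exponentially ergodic, and their invariant measures have polynomial tails. So additive noise, heavy tails and exponential convergence can coexist. In those examples the drift is superlinear and the invariant measure is not prescribed.

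\subsection{Main results}
Put $\jb{x}:=(1+|x|^2)^{1/2}$. Our standing assumption says that $U$ and $\log g$ vary regularly on the length scale $g(x)$.

\begin{enumerate}[{\bf (H$_g$)}]
\item The functions $U$ and $g\geq1$ are smooth, $\int\e^{-U}\dif x=1$, $g(x)\to\infty$ as $|x|\to\infty$, and
\[
|\nabla^kU|+|\nabla^k\log g|\leq C_k\,g^{-k}\quad\text{on }\mR^d,\qquad k\geq1.
\]
\end{enumerate}

In particular $g$ is Lipschitz and $\nabla U\to0$. We call a vector field $B$ \emph{admissible} if it is smooth, has at most linear growth, and satisfies $\div(\e^{-U}B)=0$. For $d=1$ the only admissible field is $B=0$.

The first theorem says that a drift of size $g$ can give exponential decay in $L^2(\mu)$ exactly when a noise of size $g$ does.

\begin{theorem}\label{thm1}
Let $d\geq3$ and assume {\bf (H$_g$)}. The following are equivalent.
\begin{enumerate}[(a)]
\item The weighted Poincar\'e inequality \eqref{WP} holds.
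\item There are an admissible field $B$ and constants $C,\gamma>0$ such that $|B|\leq Cg$ and
\begin{equation}\label{L2}
\|P_tf-\mu(f)\|_{L^2(\mu)}\leq C\e^{-\gamma t}\|f\|_{L^2(\mu)},\qquad t\geq0,\ f\in L^2(\mu).
\end{equation}
\end{enumerate}
In this case $B$ can be chosen so that, in addition, for some continuous function $V$,
\begin{equation}\label{TV}
\|P_t(x,\cdot)-\mu\|_{\rm var}\leq V(x)\e^{-\gamma t},\qquad t\geq0,\ x\in\mR^d.
\end{equation}
\end{theorem}

The field we construct has size $g$ and an unbounded gradient. Both features are necessary.

\begin{theorem}\label{thm2}
Assume {\bf (H$_g$)} and let $B$ be admissible.
\begin{enumerate}[(i)]
\item \textbf{(Small drifts)} Suppose that $\limsup_{|x|\to\infty}B\cdot\nabla U\leq0$, which holds if $|B|=o(g)$. Then there is no compactly supported initial law from which \eqref{sde} converges to $\mu$ exponentially fast in total variation. In particular, \eqref{L2} and \eqref{TV} both fail.
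\item \textbf{(Lipschitz drifts)} If $B$ is globally Lipschitz, then the operator $f\mapsto P_tf-\mu(f)$ has norm one on $L^2(\mu)$ for every $t\geq0$.
\end{enumerate}
\end{theorem}

\begin{example}\rm \textbf{(Optimal growth for the model targets)}
Up to additive constants in $U$, consider
\[
U=(d+\nu)\log\jb{x},\quad g=\jb{x},\qquad\text{or}\qquad U=\jb{x}^\alpha,\quad g=\jb{x}^{1-\alpha},
\]
where $\nu>0$ and $\alpha\in(0,1)$. Both pairs satisfy {\bf (H$_g$)}, and \eqref{WP} is proved for them in \cite[Section 3]{CGGR10}. For $d\geq3$, the smallest order of growth of $B$ that gives exponential convergence is therefore $|x|$ in the first case and $|x|^{1-\alpha}$ in the second. This holds both in $L^2(\mu)$ and in total variation.
\end{example}

The obstruction in Theorem \ref{thm2} (ii) does not extend to total variation. For polynomial tails we can write down a Lipschitz drift in closed form, under the following assumption.

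\begin{enumerate}[{\bf (P)}]
\item Condition {\bf (H$_g$)} holds with $g=\jb{x}$, and $\liminf_{|x|\to\infty}x\cdot\nabla U(x)>d$.
\end{enumerate}

\begin{theorem}\label{thm3}
Let $d\geq2$ and assume {\bf (P)}. Then
\begin{equation}\label{B}
B(x):=\big(x\cdot\nabla U(x)-d\big)\,x_1e_1+\big(1-x_1\p_1U(x)\big)\,x
\end{equation}
is admissible and globally Lipschitz, and there are $C,\gamma>0$ such that
\[
\|P_t(x,\cdot)-\mu\|_{\rm var}\leq C\jb{x}\e^{-\gamma t},\qquad t\geq0,\ x\in\mR^d.
\]
\end{theorem}

\begin{remark}\rm
Condition {\bf (P)} covers every multivariate Student distribution, including those without a mean. By Theorem \ref{thm2} (ii), the diffusion of Theorem \ref{thm3} is exponentially ergodic but has no exponential decay in $L^2(\mu)$. Markov chains with this property were found by Kontoyiannis and Meyn \cite{KM12}.
\end{remark}

We now describe the proofs. From \eqref{WP} we obtain a Lyapunov function for $\sS$, and we bound its derivatives by interior estimates on balls of radius comparable to $g(x)$. We then let $B$ run at speed of order $g$ through thin disjoint tubes in the $d$ coordinate directions. By Taylor dispersion \cite{Ta53}, this creates an effective diffusivity $g^2$. The arrangement of tubes is that of the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS17}, and we transfer the Lyapunov function from $\sS$ to $\sL$ by the perturbed test function method \cite{Ev89}.

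The main difficulty is that the speed in the tubes is unbounded. The periodic correctors must therefore be exactly constant along every tube, which makes the usual cell problem overdetermined. We replace it by an inequality, which can be solved because lines have zero capacity (Lemma \ref{cell}).

Theorem \ref{thm3} rests on a different mechanism, close to that of \cite{HM15}. The flow of \eqref{B} runs outwards along the hyperplane $\{x_1=0\}$ and returns along the $x_1$-axis. The hyperplane is unstable, and the noise pushes the process off it.

\subsection{An application and remaining questions}

\subsubsection{Sampling with the Euler scheme.}
Let $b:=-\nabla U+B$ with $B$ as in \eqref{B}. For a step size $h>0$ and independent standard Gaussian vectors $\xi_n$, set
\begin{equation}\label{euler}
Y_{n+1}=Y_n+hb(Y_n)+\sqrt{2h}\,\xi_{n+1},\qquad Y_0=x.
\end{equation}
Each step uses one evaluation of $\nabla U$ and $O(d)$ further operations. Theorem \ref{thm4} below shows that the law of $Y_n$ is within $C(\jb{x}\e^{-\gamma nh}+h)$ of $\mu$ in total variation. Accuracy $\eps$ thus takes $O(\eps^{-1}\log(\jb{x}/\eps))$ steps. The tail index affects only the constant.

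\subsubsection{What is not proved.}
The implication (b)$\Rightarrow$(a) of Theorem \ref{thm1} holds in every dimension. We do not prove the converse for $d=2$, where tubes in different directions must cross. We also do not track the dependence of our constants on $d$ and $U$.

\smallskip
Section \ref{sec2} collects the ergodic tools. Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorem \ref{thm2} in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}. Section \ref{sec6} treats the Euler scheme. The letters $c,C$ stand for positive constants that need not be the same at each occurrence, and $o(1)$ always refers to $|x|\to\infty$. We abbreviate $\|\cdot\|_2:=\|\cdot\|_{L^2(\mu)}$.

\section{Preliminaries}\label{sec2}

From now on {\bf (H$_g$)} is in force.

\subsection{The local scale and the dual process}
Since $g$ is Lipschitz, we can fix $\kappa>0$ so small that, for $|x|\geq1$,
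\begin{equation}\label{scale}
\kappa g(x)\leq\tfrac12|x|,\qquad \tfrac12g(x)\leq g\leq2g(x)\quad\text{on }D_x:=\{y:|y-x|<\kappa g(x)\}.
\end{equation}
The oscillation of $U$ on $D_x$ is then bounded uniformly in $x$.

We call a smooth function $u$ \emph{slow} if $|\nabla^ku|\leq C_kg^{-k}$ for all $k\geq0$. Sums and products of slow functions are slow. If the bounds hold for all $k\geq1$, then each $g\p_ju$ is slow, because $|\nabla^kg|\leq C_kg^{1-k}$.

Let $B$ be admissible. The drift of \eqref{sde} is smooth and of linear growth, so the solution is unique and global. A hat will indicate that $B$ is replaced by $-B$. The operators $\sL$ and $\hat\sL$ are formal adjoints in $L^2(\mu)$, so their Dirichlet heat kernels on any ball are transposes of each other. Letting the radius tend to infinity, we find that $P_t$ and $\hat P_t$ have positive continuous densities with respect to $\mu$, and
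\begin{equation}\label{dual}
p_t(x,y)=\hat p_t(y,x),\qquad t>0.
\end{equation}
As $\hat P_t1=1$, the measure $\mu$ is invariant for $P_t$. By \eqref{dual}, the time reversal of the stationary process has semigroup $\hat P_t$.

\subsection{Lyapunov functions}
For $V\geq1$ and a signed measure $\sigma$, let $\|\sigma\|_V:=\int V\dif|\sigma|$. We use Harris' theorem in the quantitative form of \cite[Theorem 1.3]{HM11}.

\begin{lemma}\label{harris}
Let $P$ be a Markov kernel and $V\geq1$. Suppose that $PV\leq\theta V+K$ with $\theta\in(0,1)$. Suppose also that $P(x,\cdot)\geq\alpha\pi$ whenever $V(x)\leq R$, where $\alpha>0$, $\pi$ is a probability measure and $R>2K/(1-\theta)$. Then there are $C>0$ and $\bar\theta\in(0,1)$, depending only on $\theta,K,R,\alpha$, such that
\[
\|\sigma P^n\|_V\leq C\bar\theta^{\,n}\|\sigma\|_V
\]
for all $n\geq0$ and all signed measures $\sigma$ of total mass zero.
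\end{lemma}

\begin{lemma}\label{lyap}
Let $B$ be admissible, and let $\Phi\geq0$ be smooth with
\begin{equation}\label{Phi}
\lim_{|x|\to\infty}\Phi=\infty,\qquad \|\nabla\Phi\|_\infty<\infty,\qquad\limsup_{|x|\to\infty}\sL\Phi<0.
\end{equation}
For every sufficiently small $\eps>0$, the function $V:=\e^{\eps\Phi}$ satisfies $\sL V\leq-cV+C$ and $\mu(V)<\infty$. Moreover, for some $\gamma>0$,
\[
\|P_t(x,\cdot)-\mu\|_V\leq C\e^{-\gamma t}V(x),\qquad t\geq0,\ x\in\mR^d.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\sL V=\eps V(\sL\Phi+\eps|\nabla\Phi|^2)$. It\^o's formula and Fatou's lemma then give $P_tV\leq\e^{-ct}V+C/c$. By invariance and Jensen's inequality,
\[
\mu(V\wedge n)\leq\mu\big((\e^{-ct}V+C/c)\wedge n\big).
\]
Letting $t\to\infty$ and then $n\to\infty$ shows that $\mu(V)\leq C/c$. The sublevel sets of $V$ are compact, and $p_1$ is positive and continuous. Hence Lemma \ref{harris} applies to $P_1$ and $\sigma=\delta_x-\mu$. The bound $P_sV\leq CV$ for $s\in[0,1]$ covers non-integer times.
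\end{proof}

A function satisfying \eqref{Phi} is bounded below, so we may always add a constant to make it nonnegative.

\section{Drifts of size $g$ and the weighted Poincar\'e inequality}\label{sec3}

\subsection{A Lyapunov function for the weighted diffusion}
A Poincar\'e inequality is known to produce a Lyapunov function \cite{CGZ13}. We need one with pointwise bounds on its derivatives.

\begin{lemma}\label{lemF}
Assume \eqref{WP}. There are $\lambda>0$ and a smooth function $F\geq0$ such that
\[
\lim_{|x|\to\infty}F=\infty,\qquad|\nabla^kF|\leq C_kg^{-k}\quad(k\geq1),\qquad\limsup_{|x|\to\infty}\sS F\leq-\lambda/2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. A positive solution near infinity.}
Choose $R\geq1$ such that $\Omega:=\{|x|>R\}$ has $\mu(\Omega)\leq\frac12$, and put $\lambda:=1/(4C_P)$. For $f\in C_c^\infty(\Omega)$ we have $\mu(f)^2\leq\frac12\|f\|_2^2$. So \eqref{WP} gives
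\[
\int g^2|\nabla f|^2\dif\mu-\lambda\|f\|_2^2\geq\frac12\int g^2|\nabla f|^2\dif\mu\geq\lambda\|f\|_2^2.
\]
By the Lax--Milgram lemma, for $n>R$ there is $v_n\in H_0^1(\{R<|x|<n\})$ with $-\sS v_n-\lambda v_n=\lambda$. Testing with the negative part of $v_n$ shows that $v_n\geq0$. Testing with $v_n$ shows that $\|v_n\|_2\leq1$. Let $v$ be a weak limit point in $L^2(\Omega,\mu)$. Then $u:=1+v\geq1$ solves $\sS u=-\lambda u$ in $\Omega$, and $u$ is smooth there by elliptic regularity.

\textbf{Step 2. Estimates on the scale $g(x)$.}
Let $|x|>2R$. By \eqref{scale}, $D_x\subset\Omega$. The function $\tilde u(z):=u(x+\kappa g(x)z)$ solves
\[
\Delta\tilde u+\tilde b\cdot\nabla\tilde u+\tilde c\,\tilde u=0\quad\text{in }\{|z|<1\},
\]
where $\tilde b$ and $\tilde c$ are the values at $x+\kappa g(x)z$ of
\[
\kappa g(x)\nabla(2\log g-U)\qquad\text{and}\qquad\lambda\kappa^2g(x)^2g^{-2}.
\]
By {\bf (H$_g$)} and \eqref{scale}, these coefficients are bounded in every $C^k$ norm, uniformly in $x$. Harnack's inequality and the interior Schauder estimates \cite{GT} give $|\nabla^k\tilde u(0)|\leq C_k\tilde u(0)$. Therefore $|\nabla^k\log u|\leq C_kg^{-k}$ for $k\geq1$ and $|x|>2R$. Also
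\[
\sS\log u=-\lambda-g^2|\nabla\log u|^2\leq-\lambda .
\]

\textbf{Step 3. Growth at infinity.}
Let $F_0\geq0$ be smooth on $\mR^d$ and equal to $\log u$ for $|x|\geq3R$. Since $g\leq C\jb{x}$, we have $|\nabla^k\log\jb{x}|\leq C_kg^{-k}$ for $k\geq1$, and $\sS\log\jb{x}$ is bounded. Thus $F:=F_0+\eps\log\jb{x}$ has the stated properties for small $\eps>0$.
\end{proof}

\subsection{A cell inequality for thin tubes}
Let $d\geq3$ and $\mT^d:=\mR^d/\mathbb Z^d$. For $j=1,\dots,d$, consider the closed line
\[
\ell_j:=\{z\in\mT^d:\ z_i=j/(d+1)\text{ for all }i\neq j\}.
\]
These lines are pairwise disjoint, because for $j\neq k$ there is an index $i\notin\{j,k\}$. Let $T_j(s)$ be the set of points at distance at most $s$ from $\ell_j$. Fix $s_0\in(0,\frac18)$ such that the tubes $T_j(2s_0)$ are pairwise disjoint. For $\delta\in(0,s_0)$, define
\[
\sA_\delta:=\big\{\psi\in C^\infty(\mT^d):\ \p_j\psi=0\text{ on }T_j(\delta)\text{ for every }j\big\}.
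\]

\begin{lemma}\label{cell}
For each $\eta>0$ there are $\delta\in(0,s_0)$ and $\psi_*\in\sA_\delta$ with the following property. Let $j\in\{1,\dots,d\}$, and let $f\geq0$ be smooth, independent of $z_j$ and supported in $T_j(\delta)$, with $\int_{\mT^d}f=1$. Then there is $\psi\in\sA_\delta$ such that
\begin{equation}\label{cellineq}
|\Delta\psi+f-1|+\Delta\psi_*\leq\eta\quad\text{on }\mT^d.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Cut-off functions.}
Let $\beta:\mR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $\sqrt\delta<s_0$ and $r_j:={\rm dist}(\cdot,\ell_j)$, set
\[
\zeta_j:=\beta\big(\log r_j/\log\delta\big).
\]
Then $\zeta_j=1$ on $T_j(\delta)$ and $\zeta_j=0$ outside $T_j(\sqrt\delta)$. In between,
\[
|\nabla\zeta_j|\leq\frac C{r_j|\log\delta|},\qquad|\Delta\zeta_j|\leq\frac C{r_j^2}\Big(\frac1{|\log\delta|^2}+\frac{d-3}{|\log\delta|}\Big).
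\]
Integrating against $r_j^{d-2}\dif r_j$, we see that $\zeta_j$, $\nabla\zeta_j$ and $\Delta\zeta_j$ tend to zero in $L^1(\mT^d)$ as $\delta\to0$. So there are smooth functions
\[
\omega_j\geq\zeta_j+2|\nabla\zeta_j|+|\Delta\zeta_j|,
\]
independent of $z_j$ and supported in $T_j(s_0)$, with a common integral $m=m(\delta)$ that tends to zero with $\delta$. Put $\omega:=\sum_j\omega_j$.

\textbf{Step 2. An approximate inverse of the Laplacian.}
Let $f\geq0$ be smooth, independent of $z_j$ and supported in $T_j(s_0)$, and write $\bar f:=\int_{\mT^d}f$. Let $G_jf$ be the mean-zero solution of $\Delta G_jf=\bar f-f$. It is independent of $z_j$ and is given by the Green function of $\mT^{d-1}$, which is smooth off the diagonal. Hence
\[
|G_jf|+|\nabla G_jf|+|\Delta G_jf|\leq C_0\bar f\quad\text{outside }T_j(2s_0),
\]
where $C_0$ depends only on $d$ and $s_0$. Define
\[
S_jf:=\Big(1-\sum_{k\neq j}\zeta_k\Big)G_jf.
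\]
This function equals $G_jf$ near $T_j(\delta)$ and vanishes on $T_k(\delta)$ for $k\neq j$. Thus $S_jf\in\sA_\delta$. The product rule gives
\begin{equation}\label{Sj}
|\Delta S_jf+f-\bar f|\leq C_0\bar f\,\omega .
\end{equation}

\textbf{Step 3. Absorbing the error.}
Choose $\delta$ so that $2C_0dm\leq\min(1,\eta)$, and let $\psi_*:=2C_0\sum_jS_j\omega_j$. By \eqref{Sj},
\[
\Delta\psi_*\leq2C_0\big(dm-\omega+C_0dm\,\omega\big)\leq\eta-C_0\omega .
\]
For $f$ as in the statement, take $\psi:=S_jf$ and add \eqref{Sj} with $\bar f=1$.
\end{proof}

\subsection{Construction of the drift}

\begin{proposition}\label{prop}
Let $d\geq3$, assume \eqref{WP}, and let $F$ be as in Lemma \ref{lemF}. There are an admissible field $B$ with $|B|\leq Cg$ and smooth functions $\Phi,\hat\Phi$ that satisfy \eqref{Phi} for $\sL$ and $\hat\sL$, respectively. Both $\Phi-F$ and $\hat\Phi-F$ are bounded.
\end{proposition}

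\begin{proof}
\textbf{Step 1. Choice of the profiles.}
The functions
\[
q_j:=\p_jg-g\p_jU,\qquad u_j:=g\p_jF,\qquad v_j:=g\p_ju_j,\qquad c_j:=q_ju_j+v_j
\]
are slow. Since $c_j=\e^U\p_j(\e^{-U}gu_j)$, we have
\begin{equation}\label{sumc}
\sum_jc_j=\sS F.
\end{equation}
Let $A:=\sup_x\sum_j|c_j(x)|\in(0,\infty)$. Apply Lemma \ref{cell} with $\eta:=\lambda/(8A)$ to get $\delta$ and $\psi_*$. For each $j$, choose $\chi_j\in C^\infty(\mT^d)$, independent of $z_j$ and supported in $T_j(\delta)$, such that $f_j:=|\nabla\chi_j|^2$ has integral one. Let $\psi_j\in\sA_\delta$ satisfy \eqref{cellineq} with $f=f_j$. Note that $\chi_j$ and $\chi_j^2$ belong to $\sA_\delta$.

\textbf{Step 2. The vector field.}
Let $N\geq1$ be a parameter to be fixed last. In the rest of the proof, functions on $\mT^d$ are differentiated in their own variable $z$ and then evaluated at $z=Nx$. With $q=(q_1,\dots,q_d)$, define
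\begin{equation}\label{Bpipe}
B:=-Ng\sum_j(\Delta\chi_j)\,e_j+B',\qquad B':=\sum_j\big[q_j\nabla\chi_j-(q\cdot\nabla\chi_j)\,e_j\big].
\end{equation}
The field $B'$ is bounded uniformly in $N$, so $|B|\leq CNg$. Using $\nabla(g\e^{-U})=q\e^{-U}$ and $\p_j\chi_j=0$, we find
\[
\e^{-U}B_i=\sum_k\frac{\p}{\p x_k}\Big[g\e^{-U}\big(\p_i\chi_k-\p_k\chi_i\big)\Big].
\]
The bracket is antisymmetric in $(i,k)$. Hence $\div(\e^{-U}B)=0$, and $B$ is admissible.

\textbf{Step 3. The generator on oscillating functions.}
Let $u$ be slow and $\psi\in\sA_\delta$. For fixed $N$, we claim that
\begin{equation}\label{twoscale}
\sL(u\psi)=N^2u\,\Delta\psi+Nu\,B'\cdot\nabla\psi-N\psi\sum_j(\Delta\chi_j)\,g\p_ju+o(1).
\end{equation}
The only term of size $g$ in $\sL(u\psi)$ is $-N^2gu\sum_j(\Delta\chi_j)\p_j\psi$, and it vanishes identically by the definition of $\sA_\delta$. Each other omitted term is a bounded function times a component of $\nabla U$, $\nabla u$ or $\nabla^2u$. These tend to zero because $g\to\infty$, which proves \eqref{twoscale}. In the same way,
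\begin{equation}\label{LF}
\sL F=-N\sum_ju_j\Delta\chi_j+o(1).
\end{equation}

\textbf{Step 4. Two correctors.}
Put
\[
\Phi_1:=\frac1N\sum_ju_j\chi_j,\qquad\Phi_2:=\frac1{N^2}\Big[\sum_j\big(\tfrac12v_j\chi_j^2+c_j\psi_j\big)+A\psi_*\Big].
\]
The $\chi_j$ have disjoint supports and $\p_j\chi_j=0$, so $B'\cdot\nabla\chi_j=q_jf_j$. By \eqref{twoscale},
\[
\sL\Phi_1=\sum_j\big[Nu_j\Delta\chi_j+u_jq_jf_j-v_j\chi_j\Delta\chi_j\big]+o(1).
\]
Adding \eqref{LF} and using $-\chi_j\Delta\chi_j=f_j-\frac12\Delta(\chi_j^2)$, we get
\[
\sL(F+\Phi_1)=\sum_j\big[c_jf_j-\tfrac12v_j\Delta(\chi_j^2)\big]+o(1).
\]
Formula \eqref{twoscale} also gives
\[
\sL\Phi_2\leq\sum_j\big[\tfrac12v_j\Delta(\chi_j^2)+c_j\Delta\psi_j\big]+A\Delta\psi_*+\frac{C_1}N+o(1),
\]
with $C_1$ independent of $N$. Let $\Phi:=F+\Phi_1+\Phi_2$. By \eqref{sumc} and \eqref{cellineq},
\begin{align*}
\sL\Phi&\leq\sS F+\sum_jc_j(\Delta\psi_j+f_j-1)+A\Delta\psi_*+\frac{C_1}N+o(1)\\
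&\leq\sS F+A\Big(\max_j|\Delta\psi_j+f_j-1|+\Delta\psi_*\Big)+\frac{C_1}N+o(1)\\
&\leq-\frac\lambda2+\frac\lambda8+\frac{C_1}N+o(1).
\end{align*}
Fix $N\geq8C_1/\lambda$. Then $\limsup\sL\Phi\leq-\lambda/4$. The correctors and their gradients are bounded, so \eqref{Phi} holds.

Replacing every $\chi_j$ by $-\chi_j$ changes the signs of $B$ and $\Phi_1$, and leaves $\Phi_2$ and the bound $C_1$ unchanged. Hence $\hat\Phi:=F-\Phi_1+\Phi_2$ satisfies \eqref{Phi} for $\hat\sL$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of {\rm (a)$\Rightarrow$(b)} and of \eqref{TV}]
Take $B,\Phi,\hat\Phi$ from Proposition \ref{prop}, and apply Lemma \ref{lyap} to $\sL$ and $\hat\sL$ with the same small $\eps$. This proves \eqref{TV}. Both $\e^{\eps\Phi}$ and $\e^{\eps\hat\Phi}$ are comparable to $V_0:=\e^{\eps F}$. In view of \eqref{dual}, the two conclusions of Lemma \ref{lyap} become
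\begin{align*}
\int|p_t(x,y)-1|\,V_0(y)\,\mu(\dif y)&\leq C\e^{-\gamma t}V_0(x),\\
\int|p_t(x,y)-1|\,V_0(x)\,\mu(\dif x)&\leq C\e^{-\gamma t}V_0(y).
\end{align*}
By Schur's test, the operator with kernel $p_t-1$ has norm at most $C\e^{-\gamma t}$ on $L^2(\mu)$. This is \eqref{L2}.
\end{proof}

\begin{proof}[Proof of {\rm (b)$\Rightarrow$(a)}]
We use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ88}. Choose $T$ such that $C\e^{-\gamma T}\leq\frac12$ in \eqref{L2}. Let $X$ be the stationary solution, let $f\in C_c^\infty(\mR^d)$, and put $f_0:=f-\mu(f)$. Then
\[
\mE|f(X_T)-f(X_0)|^2=2\|f_0\|_2^2-2\mu(f_0P_Tf_0)\geq\Var_\mu(f).
\]
The martingale problems for $X$ and for its time reversal give
\[
f(X_T)-f(X_0)=M+\int_0^T\sL f(X_t)\dif t,\qquad f(X_0)-f(X_T)=\hat M+\int_0^T\hat\sL f(X_t)\dif t,
\]
where $\mE M^2=\mE\hat M^2=2T\|\nabla f\|_2^2$. Subtracting, we obtain
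\[
f(X_T)-f(X_0)=\tfrac12(M-\hat M)+\int_0^TB\cdot\nabla f(X_t)\,\dif t.
\]
Therefore $\Var_\mu(f)\leq4T\|\nabla f\|_2^2+2T^2\|B\cdot\nabla f\|_2^2$. Since $g\geq1$ and $|B|\leq Cg$, this implies \eqref{WP}.
\end{proof}

\section{Obstructions for small and for Lipschitz drifts}\label{sec4}

The proof of part (i) derives a tail bound from exponential convergence, in the spirit of \cite{JT03}.

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) We have
\[
\sL\e^{2U}=2\e^{2U}\big(\Delta U+|\nabla U|^2+B\cdot\nabla U\big).
\]
By assumption, for each $\eps>0$ the right-hand side is at most $\eps\e^{2U}+C_\eps$. If $X_0$ has a compactly supported law, it follows that $\mE\e^{2U(X_t)}\leq C_\eps\e^{\eps t}$. Suppose that the law of $X_t$ converges to $\mu$ in total variation at rate $\gamma>0$. Then, for all $s,t>0$,
\[
\mu(U>s)\leq C\e^{-\gamma t}+C_\eps\e^{\eps t-2s}.
\]
Taking $t=2s/\gamma$ and $\eps=\gamma/4$ gives $\mu(U>s)\leq C\e^{-3s/2}$, and hence $\mu(\e^U)<\infty$. This is impossible, since $\mu(\e^U)$ is the Lebesgue measure of $\mR^d$.

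Point masses are compactly supported, so \eqref{TV} fails. The bound \eqref{L2} would give exponential convergence from any initial law with a bounded, compactly supported density, so it fails too.

(ii) Fix $t\geq0$. The flow $\theta_t$ of $B$ preserves $\mu$. Since $B$ is Lipschitz and $\nabla U$ is bounded, Gronwall's lemma gives $\mE|X_t-\theta_t(y)|\leq C_t$ when $X_0=y$, uniformly in $y$. For $|x|\geq1$, set
\[
f_x(y):=\Big(1-\frac{|y-x|}{\kappa g(x)}\Big)_+.
\]
Then $|P_tf_x-f_x\circ\theta_t|\leq C_t/(\kappa g(x))$ everywhere. Consequently
\[
\int\big(P_tf_x-\mu(f_x)\big)\,f_x\circ\theta_t\,\dif\mu\geq\|f_x\|_2^2-\frac{C_t\,\mu(f_x)}{\kappa g(x)}-\mu(f_x)^2.
\]
The oscillation of $U$ on $D_x$ is uniformly bounded, so $\mu(f_x)\leq C\|f_x\|_2^2$. Also $\mu(f_x)^2\leq\mu(D_x)\|f_x\|_2^2$, and $\mu(D_x)\to0$ by \eqref{scale}. The right-hand side is therefore $(1-o(1))\|f_x\|_2^2$. As $\|f_x\circ\theta_t\|_2=\|f_x\|_2$, the operator norm is at least one. It is at most one because $P_t$ is a contraction.
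\end{proof}

\section{An explicit Lipschitz drift for polynomial tails}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1. Admissibility.}
Write
\[
B=a\,x_1e_1+w\,x,\qquad a:=x\cdot\nabla U-d,\qquad w:=1-x_1\p_1U.
\]
By {\bf (P)}, the functions $a$ and $w$ are bounded and $|\nabla a|+|\nabla w|\leq C/\jb{x}$. Thus $B$ is globally Lipschitz. The operators $x_1\p_1$ and $x\cdot\nabla$ commute, so $x_1\p_1a+x\cdot\nabla w=0$. It follows that
\begin{equation}\label{divB}
\div B=a+dw,\qquad B\cdot\nabla U=a(1-w)+w(a+d)=a+dw.
\end{equation}
Hence $B$ is admissible. Fix $\nu>0$ such that $a\geq\nu$ for large $|x|$, and let $\Lambda:=\|a+w\|_\infty$.

\textbf{Step 2. A profile across the hyperplane.}
Put $K:=2\Lambda+2$. There are a smooth odd function $v$ on $\mR$ and a number $R_0>1$ such that
\begin{equation}\label{v}
\begin{gathered}
v(s)=Ks\ \text{ for }|s|\leq1,\qquad sv(s)\geq2\ \text{ for }|s|\geq1,\\
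sv(s)=2\ \text{ for }|s|\geq R_0,\qquad v'\geq-\nu/2\ \text{ on }\mR.
\end{gathered}
\end{equation}
To build it, choose $R_1>2$ with $2/R_1^2\leq\nu/4$. Continue $Ks$ from $[0,1]$ to a smooth nondecreasing function that equals a constant $K'$ on $[2,R_1]$. For $s\geq R_1$, set $v=\zeta K'+2(1-\zeta)/s$. Here $\zeta$ is smooth and nonincreasing, equals $1$ near $R_1$, vanishes for large $s$, and satisfies $|\zeta'|\leq\nu/(4K')$.

Define
\begin{equation}\label{PhiP}
\Phi(x):=\Phi_0(x)+\varphi(x_1),\qquad\Phi_0:=U-(d-2)\log\jb{x},\qquad\varphi(s):=-\int_0^sv(r)\,\dif r.
\end{equation}
For $k\geq1$ we have
\begin{equation}\label{symb}
|\nabla^k\Phi_0(x)|\leq C_k\jb{x}^{-k},\qquad|\varphi^{(k)}(s)|\leq C_k\jb{s}^{-k}.
\end{equation}
The function $\varphi(s)+2\log\jb{s}$ is bounded. Integrating $a\geq\nu$ along rays gives $U\geq(d+\nu)\log\jb{x}-C$. Therefore
\begin{equation}\label{growth}
\nu\log\jb{x}-C\leq\Phi(x)\leq C\log\jb{x}+C.
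\end{equation}

\textbf{Step 3. The drift inequality.}
We have
\[
B\cdot\nabla\log\jb{x}=\frac{ax_1^2}{\jb{x}^2}+w+o(1),\qquad B_1=(a+w)x_1.
\]
The terms $\Delta\Phi_0$ and $\nabla U\cdot\nabla\Phi$ tend to zero. Together with \eqref{divB}, this yields
\[
\sL\Phi=-a-(d-2)\frac{ax_1^2}{\jb{x}^2}+E+o(1),\qquad E:=(a+w)\big(2-x_1v(x_1)\big)-v'(x_1).
\]
We claim that $E\leq\nu/2$ for large $|x|$. For $|x_1|\geq R_0$ this is immediate from \eqref{v}. In the slab $|x_1|\leq R_0$ we have $w\to1$, so $0\leq a+w\leq\Lambda$ for large $|x|$. Then \eqref{v} gives $E\leq-v'(x_1)\leq\nu/2$ if $|x_1|\geq1$, and $E\leq2\Lambda-K<0$ if $|x_1|\leq1$.

Since $d\geq2$, we conclude that $\limsup\sL\Phi\leq-\nu/2$. By \eqref{symb} and \eqref{growth}, Lemma \ref{lyap} applies, and $V=\e^{\eps\Phi}\leq C\jb{x}$ for small $\eps$.
\end{proof}

\section{Uniform-in-time error of the Euler scheme}\label{sec6}

Let $Q_h$ be the transition kernel of \eqref{euler}. Thus $Q_hf(x)=(\e^{h\Delta}f)(x+hb(x))$.

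\begin{theorem}\label{thm4}
Let $d\geq2$ and assume {\bf (P)}. There are $h_0,\gamma,C>0$ such that
\[
\|Q_h^n(x,\cdot)-\mu\|_{\rm var}\leq C\big(\jb{x}\e^{-\gamma nh}+h\big)
\]
for all $h\in(0,h_0]$, $n\geq0$ and $x\in\mR^d$.
\end{theorem}

\begin{proof}
Let $V=\e^{\eps\Phi}$ be the function from Section \ref{sec5}. It satisfies $1\leq V\leq C\jb{x}$, $\sL V\leq-cV+C$ and $\mu(V)<\infty$. All constants below are independent of $h$. We shall use that $\e^{s\Delta}f\leq Cf$ for $s\leq1$ whenever $\log f$ is Lipschitz.

\textbf{Step 1. A discrete drift inequality.}
We have $|b(x)|\leq C\jb{x}$ and $|b_1(x)|\leq C\jb{x_1}$. If $h_0\leq1$ is small and $0\leq s\leq h_0$, then $\jb{x+sb(x)}$ is comparable to $\jb{x}$, and $\jb{x_1+sb_1(x)}$ is comparable to $\jb{x_1}$. By \eqref{symb}, the functions $\p_s^m[(\nabla^k\Phi)(x+sb(x))]$ are then bounded whenever $m+k\geq1$. Hence
\[
V(x+hb)=V+hb\cdot\nabla V+O(h^2V),\qquad(\Delta V)(x+hb)=\Delta V+O(hV),
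\]
where the right-hand sides are evaluated at $x$. Since $|\nabla^4V|\leq CV$, we also have $\e^{h\Delta}V=V+h\Delta V+O(h^2V)$. After decreasing $h_0$, we obtain
\[
Q_hV=V+h\sL V+O(h^2V)\leq(1-ch/2)V+Ch.
\]
By iteration,
\begin{equation}\label{QV}
Q_h^nV\leq\e^{-cnh/2}V+C,\qquad n\geq0.
\end{equation}

\textbf{Step 2. A uniform minorization.}
Let $n=\lceil1/h\rceil$, so that $nh\in[1,2]$, and let $|x|,|y|\leq R$. Let $(Z_k)_{k=0}^n$ be the Gaussian random walk with step covariance $2hI$, started at $x$ and conditioned on $Z_n=y$. The density of $Q_h^n(x,\cdot)$ at $y$ equals the heat kernel $\e^{nh\Delta}(x,y)$ times
\[
\mE\exp\sum_{k=0}^{n-1}\Big(\frac12b(Z_k)\cdot(Z_{k+1}-Z_k)-\frac h4|b(Z_k)|^2\Big).
\]
For this bridge,
\[
\mE[Z_{k+1}-Z_k\,|\,Z_k]=\frac{y-Z_k}{n-k},\qquad\mE|y-Z_k|^2\leq C_R\frac{n-k}n,\qquad\mE|b(Z_k)|^2\leq C_R.
\]
Since $\sum_{k<n}(n(n-k))^{-1/2}\leq2$, the exponent has mean at least $-C_R$. By Jensen's inequality, the density is at least some $c_R>0$.

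In view of \eqref{QV}, Lemma \ref{harris} applies to $Q_h^{\lceil1/h\rceil}$ with constants independent of $h$. Using \eqref{QV} again for the intermediate steps, we get
\begin{equation}\label{contr}
\|\sigma Q_h^k\|_V\leq C\e^{-\gamma kh}\|\sigma\|_V,\qquad k\geq0,
\end{equation}
for every signed measure $\sigma$ of total mass zero.

\textbf{Step 3. The error in one step from equilibrium.}
Let $\rho:=\e^{-U}$. For small $h_0$, the map $Tx:=x+hb(x)$ is a diffeomorphism of $\mR^d$. The image of $\mu$ under $T$ has a density $\rho_h$ with
\[
\frac{\rho_h}{\rho}(Tx)=\frac{\e^{U(Tx)-U(x)}}{\det(I+h\nabla b(x))}=1+h\,(b\cdot\nabla U-\div\, b)(x)+O(h^2).
\]
The remainder is uniform in $x$, because $|b|\leq C\jb{x}$, $\nabla b$ is bounded and $|\nabla^kU|\leq C_k\jb{x}^{-k}$. By \eqref{divB},
\[
b\cdot\nabla U-\div\, b=\Delta U-|\nabla U|^2=-\Delta\rho/\rho.
\]
The values of this function at $x$ and at $Tx$ differ by $O(h)$. Therefore $\rho_h=\rho-h\Delta\rho+O(h^2\rho)$. The density of $\mu Q_h$ is $\e^{h\Delta}\rho_h$. Since $|\Delta^2\rho|\leq C\rho$,
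\[
\e^{h\Delta}(\rho-h\Delta\rho)=\rho-\int_0^hs\,\e^{s\Delta}\Delta^2\rho\,\dif s=\rho+O(h^2\rho).
\]
It follows that $\|\mu Q_h-\mu\|_V\leq Ch^2\mu(V)$.

\textbf{Step 4. Conclusion.}
Apply \eqref{contr} to each term of
\[
Q_h^n(x,\cdot)-\mu=(\delta_x-\mu)Q_h^n+\sum_{k=0}^{n-1}(\mu Q_h-\mu)Q_h^k.
\]
The first term has norm at most $C\jb{x}\e^{-\gamma nh}$. The sum has norm at most $Ch^2\sum_{k\geq0}\e^{-\gamma kh}\leq Ch$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL09}
S.~G.~Bobkov and M.~Ledoux,
Weighted Poincar\'e-type inequalities for Cauchy and other convex measures,
\emph{Ann. Probab.} \textbf{37} (2009), 403--427.

\bibitem{CGGR10}
P.~Cattiaux, N.~Gozlan, A.~Guillin, and C.~Roberto,
Functional inequalities for heavy tailed distributions and application to isoperimetry,
\emph{Electron. J. Probab.} \textbf{15} (2010), 346--385.

\bibitem{CGZ13}
P.~Cattiaux, A.~Guillin, and P.-A.~Zitt,
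Poincar\'e inequalities and hitting times,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49} (2013), 95--118.

\bibitem{CKRZ08}
P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v{s},
Diffusion and mixing in fluid flow,
\emph{Ann. of Math. (2)} \textbf{168} (2008), 643--674.

\bibitem{DS17}
S.~Daneri and L.~Sz\'ekelyhidi, Jr.,
Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations,
\emph{Arch. Ration. Mech. Anal.} \textbf{224} (2017), 471--514.

\bibitem{EL}
A.~Eberle and F.~L\"orler,
Non-reversible lifts of reversible diffusion processes and relaxation times,
\emph{Probab. Theory Related Fields}, published online (2024).

\bibitem{Ev89}
L.~C.~Evans,
The perturbed test function method for viscosity solutions of nonlinear PDE,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{111} (1989), 359--375.

\bibitem{FR05}
G.~Fort and G.~O.~Roberts,
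Subgeometric ergodicity of strong Markov processes,
\emph{Ann. Appl. Probab.} \textbf{15} (2005), 1565--1589.

\bibitem{FHPS10}
B.~Franke, C.-R.~Hwang, H.-M.~Pai, and S.-J.~Sheu,
The behavior of the spectral gap under growing drift,
\emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 1325--1350.

\bibitem{GRW26}
M.~Gao, G.~O.~Roberts, and A.~Q.~Wang,
Limitations of nonreversible lifts for subgeometric diffusions,
preprint (2026), arXiv:2611.18548.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Springer, Berlin, 2001.

\bibitem{HM11}
M.~Hairer and J.~C.~Mattingly,
Yet another look at Harris' ergodic theorem for Markov chains,
in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI},
Progr. Probab., vol.~63, Birkh\"auser, Basel, 2011, 109--117.

\bibitem{HFBE24}
Y.~He, T.~Farghly, K.~Balasubramanian, and M.~A.~Erdogdu,
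Mean-square analysis of discretized It\^o diffusions for heavy-tailed sampling,
\emph{J. Mach. Learn. Res.} \textbf{25} (2024).

\bibitem{HMBE24}
Y.~He, A.~Mousavi-Hosseini, K.~Balasubramanian, and M.~A.~Erdogdu,
A separation in heavy-tailed sampling: Gaussian vs. stable oracles for proximal samplers,
\emph{Adv. Neural Inf. Process. Syst.} \textbf{37} (2024).

\bibitem{HM15}
D.~P.~Herzog and J.~C.~Mattingly,
Noise-induced stabilization of planar flows I,
\emph{Electron. J. Probab.} \textbf{20} (2015), no.~111.

\bibitem{HMW21}
L.-J.~Huang, M.~B.~Majka, and J.~Wang,
Approximation of heavy-tailed distributions via stable-driven SDEs,
\emph{Bernoulli} \textbf{27} (2021), 2040--2068.

\bibitem{HHS05}
C.-R.~Hwang, S.-Y.~Hwang-Ma, and S.-J.~Sheu,
Accelerating diffusions,
\emph{Ann. Appl. Probab.} \textbf{15} (2005), 1433--1444.

\bibitem{JT03}
S.~F.~Jarner and R.~L.~Tweedie,
Necessary conditions for geometric and polynomial ergodicity of random-walk-type Markov chains,
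\emph{Bernoulli} \textbf{9} (2003), 559--578.

\bibitem{JG12}
L.~T.~Johnson and C.~J.~Geyer,
Variable transformation to obtain geometric ergodicity in the random-walk Metropolis algorithm,
\emph{Ann. Statist.} \textbf{40} (2012), 3050--3076.

\bibitem{KM12}
I.~Kontoyiannis and S.~P.~Meyn,
Geometric ergodicity and the spectral gap of non-reversible Markov chains,
\emph{Probab. Theory Related Fields} \textbf{154} (2012), 327--339.

\bibitem{LNP13}
T.~Leli\`evre, F.~Nier, and G.~A.~Pavliotis,
Optimal non-reversible linear drift for the convergence to equilibrium of a diffusion,
\emph{J. Stat. Phys.} \textbf{152} (2013), 237--274.

\bibitem{LZ88}
T.~J.~Lyons and W.~Zheng,
A crossing estimate for the canonical process on a Dirichlet space and a tightness result,
\emph{Ast\'erisque} \textbf{157--158} (1988), 249--271.

\bibitem{RT96}
G.~O.~Roberts and R.~L.~Tweedie,
Exponential convergence of Langevin distributions and their discrete approximations,
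\emph{Bernoulli} \textbf{2} (1996), 341--363.

\bibitem{Ta53}
G.~I.~Taylor,
Dispersion of soluble matter in solvent flowing slowly through a tube,
\emph{Proc. Roy. Soc. London Ser. A} \textbf{219} (1953), 186--203.

\bibitem{VR23}
G.~Vasdekis and G.~O.~Roberts,
Speed up Zig-Zag,
\emph{Ann. Appl. Probab.} \textbf{33} (2023), 4693--4746.

\end{thebibliography}
\end{document}
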